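\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sz}{\mathcal S_0}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[2]{\left\|#1\right\|_{#2}}

\begin{document}

\title[Sharp decay conditions for Marcinkiewicz multipliers]{Marcinkiewicz multipliers: sharp decay conditions for multilinear operators and maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a multilinear symbol of Marcinkiewicz type must decay, as its frequencies separate, for the associated operator to satisfy H\"older-type estimates. For bilinear operators the necessary and sufficient condition on the decay rate is $\sum_l\omega(l)^2/l<\infty$. For $n$-linear operators with $n\ge3$ it is $\omega(t)=O((\log t)^{-(n-1)/2})$. The first condition is also the sharp one for maximal functions generated by the dilations of a Mikhlin--H\"ormander multiplier. This closes the gaps left by Grafakos--Kalton and by Christ--Grafakos--Honz\'ik--Seeger and Grafakos--Honz\'ik--Seeger. The estimates hold on weighted Hardy spaces and yield Leibniz-type rules in weighted Triebel--Lizorkin spaces.
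\end{abstract}

\maketitle

\section{Introduction}

The Coifman--Meyer theorem concerns the operators
\[
T_\sigma(f_1,\dots,f_n)(x)=\int_{\R^{nd}}\sigma(\xi_1,\dots,\xi_n)\prod_{u=1}^n\widehat{f_u}(\xi_u)\,e^{2\pi i x\cdot(\xi_1+\dots+\xi_n)}\,d\xi .
\]
It asserts that
\begin{equation}\label{holder}
\norm{T_\sigma(f_1,\dots,f_n)}{L^p}\lesssim\prod_{u=1}^n\norm{f_u}{L^{p_u}},\qquad 1<p_u<\infty,\quad \frac1p=\sum_{u=1}^n\frac1{p_u},
\end{equation}
when $\sigma$ is bounded and each derivative gains a factor $(|\xi_1|+\dots+|\xi_n|)^{-1}$; see Coifman--Meyer~\cite{CM} and, for $p\le1$, Grafakos--Torres~\cite{GT} and Kenig--Stein~\cite{KS}. For a linear multiplier on $\R^{nd}$ the weaker Marcinkiewicz condition suffices, in which a derivative in $\xi_u$ gains only $|\xi_u|^{-1}$. Grafakos--Kalton~\cite{GK} discovered that this condition does not imply \eqref{holder}, even for $n=2$. One remedy is to impose a product structure on $\sigma$, as in the flag paraproducts of Muscalu~\cite{Mu}. The remedy studied in \cite{GK} is to require decay as the frequencies separate:
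\begin{equation}\label{class}
|\partial_{\xi_1}^{\alpha_1}\cdots\partial_{\xi_n}^{\alpha_n}\sigma(\xi)|\le C_\alpha\,
\omega\Big(1+\log_2\frac{\max_u|\xi_u|}{\min_u|\xi_u|}\Big)\prod_{u=1}^n|\xi_u|^{-|\alpha_u|}.
\end{equation}
For $n=2$ and $\omega(t)=(\log(1+t))^{-a}$, they proved \eqref{holder} when $a>1$ and gave counterexamples when $a<1/2$.

A related question concerns the maximal function
\[
T^*_\mu f=\sup_{t>0}\big|\mathcal F^{-1}[\mu(t\,\cdot)\widehat f\,]\big|
\]
of a Mikhlin--H\"ormander multiplier $\mu$. Let $\omega(l)$ be the size, in a suitable smoothness norm, of the $l$-th largest dyadic piece of $\mu$. Christ--Grafakos--Honz\'ik--Seeger~\cite{CGHS} showed that $T_\mu^*$ can be unbounded if $\omega(l)\sqrt{\log l}\to\infty$, and that it is bounded on $L^p$ if $\sum\omega(l)/l<\infty$. Grafakos--Honz\'ik--Seeger~\cite{GHS} used the exponential inequality of Chang--Wilson--Wolff~\cite{CWW} to weaken the latter assumption to
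\begin{equation}\label{ghs}
\sum_{l\ge2}\frac{\omega(l)}{l\sqrt{\log l}}<\infty .
\end{equation}
Their method can be combined with that of \cite{GK} to reach $a>1/2$ in the bilinear problem. To our knowledge, the exact condition on $\omega$ has remained open in both problems.

Our starting point is the approach of Naibo--Thomson~\cite{NT} to Leibniz-type rules. They expand a Coifman--Meyer symbol in Fourier series, which produces sums $\sum_jF_jY_j$ of band-limited functions. Such a sum is estimated by a Nikol'skij representation, after which H\"older's inequality isolates the low-frequency factor $\sup_j|Y_j|$. In their setting this factor is the maximal function that defines a Hardy space. For the symbols \eqref{class} the same scheme applies, but $Y_j$ becomes a Littlewood--Paley series whose coefficients depend on $j$. That such maximal functions govern the bilinear problem was already shown in \cite{GK}.

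In this article we prove a Nikol'skij representation that treats many series at once and bounds each of them \emph{pointwise by its own square function} (Theorem~\ref{thm:nik}). It gives the sharp sufficient conditions for both problems and for every $n$ (Theorems~\ref{thm:main} and \ref{thm:max}). As in \cite{GHS}, the probabilistic input is the inequality of \cite{CWW}. The counterexamples use blocks that list all sign patterns, as in \cite{CGHS}. Their new feature is that many blocks act on one function, because the frequencies of the function are chosen adaptively from point to point. This is reminiscent of the classical divergent rearrangements of Haar series.

Section~\ref{sec:results} contains the statements, and Section~\ref{sec:prelim} collects notation and tools. The positive results are proved in Section~\ref{sec:proofs} and the counterexamples are built in Section~\ref{sec:examples}. Appendix~\ref{sec:app} is devoted to the new Nikol'skij representation.

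\section{Main results and applications}\label{sec:results}

Throughout, $\omega:[1,\infty)\to[0,\infty)$ is nonincreasing and
\[
[\omega]=\Big(\sum_{l\ge1}\frac{\omega(l)^2}{l}\Big)^{1/2}.
\]
We write $\Sz$ for the Schwartz functions on $\R^d$ all of whose moments vanish. The weighted Hardy spaces $H^p(w)$, the Triebel--Lizorkin spaces $\dot F^s_{p,q}(w)$ and the index $\tau_w$ are recalled in Section~\ref{sec:prelim}.

\subsection{Multilinear Marcinkiewicz multipliers}
Let $\mathfrak M_n(\omega)$ be the class of smooth functions on $(\R^d\setminus\{0\})^n$ that satisfy \eqref{class} for all multi-indices. We say that $\omega$ satisfies $(D_n)$ if
\[
[\omega]<\infty\quad\text{when } n=2,\qquad\quad \sup_{t\ge1}\,\omega(t)(\log(1+t))^{\frac{n-1}2}<\infty\quad\text{when } n\ge3 .
\]
Given $0<p_1,\dots,p_n<\infty$ and $w_1,\dots,w_n\in A_\infty$, we set $1/p=\sum_u1/p_u$ and $w=\prod_uw_u^{p/p_u}$.

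\begin{theorem}\label{thm:main}
Let $n\ge2$ and $d\ge1$.
\begin{enumerate}[(a)]
\item If $\omega$ satisfies $(D_n)$ and $\sigma\in\mathfrak M_n(\omega)$, then for all $0<p_u<\infty$ and $w_u\in A_\infty$,
\[
\norm{T_\sigma(f_1,\dots,f_n)}{L^p(w)}\lesssim\prod_{u=1}^n\norm{f_u}{H^{p_u}(w_u)}\qquad\forall f_1,\dots,f_n\in\Sz .
\]
\item If $\omega$ does not satisfy $(D_n)$, there is $\sigma\in\mathfrak M_n(\omega)$ such that $T_\sigma$ is unbounded from $H^{p_1}\times\dots\times H^{p_n}$ to $L^{p,\infty}$ for every choice of $0<p_u<\infty$.
\end{enumerate}
\end{theorem}

Since $H^p=L^p$ for $1<p<\infty$, the logarithmic scale of \cite{GK} is settled as follows.

\begin{corollary}
Let $\omega(t)=(\log(1+t))^{-a}$ with $a\ge0$, and let $1<p_u<\infty$. The estimate \eqref{holder} holds for every $\sigma\in\mathfrak M_2(\omega)$ if and only if $a>1/2$. For $n\ge3$, it holds for every $\sigma\in\mathfrak M_n(\omega)$ if and only if $a\ge(n-1)/2$.
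\end{corollary}

Thus the critical exponent is excluded for bilinear operators and included in all higher degrees.

\subsection{Maximal functions of Mikhlin--H\"ormander multipliers}
Fix $\psi\in\mathcal S$ with $\widehat\psi$ supported in $\{1/2\le|\xi|\le2\}$ and $\sum_k\widehat\psi(2^{-k}\xi)=1$ for $\xi\ne0$. For $r>0$ and $\alpha\in\R$ put
\[
\norm{K}{r,\alpha}=\norm{(1+|\cdot|)^\alpha K}{L^{r'}},\qquad\text{with } r'=\infty \text{ if } r\le1 .
\]
For a bounded function $\mu$ let $\mu_k=\widehat\psi\,\mu(2^k\cdot)$. Denote by $\omega_\mu(1)\ge\omega_\mu(2)\ge\cdots$ the nonincreasing rearrangement of $\{\|\mathcal F^{-1}\mu_k\|_{r,\alpha}\}_{k\in\Z}$.

\begin{theorem}\label{thm:max}
\begin{enumerate}[(a)]
\item Let $0<r<2$, $\alpha>d/r$, $w\in A_\infty$ and $r\tau_w<p<\infty$. Then
\[
\norm{T_\mu^*f}{L^p(w)}\lesssim[\omega_\mu]\,\norm{f}{H^p(w)}\qquad\forall f\in\Sz .
\]
\item If $[\omega]=\infty$, there is $\mu$ with $\mu_k=0$ for $k\ge0$ and
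\[
\|\partial^\beta\mu_k\|_{L^\infty}\le C_\beta\,\omega(1+|k|)\qquad\text{for all $k$ and $\beta$,}
\]
such that $T_\mu^*$ is unbounded from $H^p$ to $L^{p,\infty}$ for every $0<p<\infty$. This remains true if the supremum is restricted to $t\in2^{\Z}$.
\end{enumerate}
\end{theorem}

Let $L^q_\alpha$ be the Bessel potential space. For $1<r<q\le2$, the Hausdorff--Young inequality and the compact support of $\mu_k$ give $\|\mathcal F^{-1}\mu_k\|_{r,\alpha}\lesssim\|\mu_k\|_{L^q_\alpha}$. Taking $r$ close to $q$, we obtain:

\begin{corollary}
Let $1<p<\infty$, $q=\min(p,2)$ and $\alpha>d/q$. If the nonincreasing rearrangement $\omega$ of $\{\|\mu_k\|_{L^q_\alpha}\}_k$ satisfies $[\omega]<\infty$, then $T^*_\mu$ is bounded on $L^p$.
\end{corollary}

\begin{remark}
The three conditions that we have met are conditions on the single sequence $\{2^{i/2}\omega(2^{2^i})\}_{i\ge0}$.
\begin{enumerate}[$\bullet$]
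\item The sufficient condition \eqref{ghs} of \cite{GHS} says that it belongs to $\ell^1$.
\item The counterexamples of \cite{CGHS} concern the case where it tends to infinity.
\item The condition $[\omega]<\infty$ says that it belongs to $\ell^2$.
\end{enumerate}
So both earlier results are improved. If $\omega(t)=(\log t)^{-1/2}(\log\log t)^{-b}$ for large $t$, they give boundedness for $b>1$ and counterexamples for $b<0$. The exact condition is $b>1/2$.
\end{remark}

\subsection{Applications to Leibniz-type rules}
Set $\tau_{p,q}(w)=d\,(1/\min(p/\tau_w,q,1)-1)$. The next result is a counterpart, for the classes $\mathfrak M_n(\omega)$, of the Triebel--Lizorkin estimate in \cite[Theorem 2.1]{NT}.

\begin{theorem}\label{thm:leibniz}
Under the hypotheses of Theorem~\ref{thm:main}(a), let $0<q\le\infty$ and $s>\tau_{p,q}(w)$. Then
\[
\norm{T_\sigma(f_1,\dots,f_n)}{\dot F^s_{p,q}(w)}\lesssim\sum_{u=1}^n\norm{f_u}{\dot F^s_{p_u,q}(w_u)}\prod_{v\ne u}\norm{f_v}{H^{p_v}(w_v)}\qquad\forall f_1,\dots,f_n\in\Sz .
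\]
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

The spectrum of a function is the support of its Fourier transform. For a kernel $K$ we write $K_{(k)}=2^{kd}K(2^k\cdot)$, and we set $\Delta_kf=\psi_{(k)}*f$. A function is called \emph{$k$-annular} if it is bounded and its spectrum lies in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$.

For $w\in A_\infty$ let $\tau_w=\inf\{\tau>1:w\in A_\tau\}$. By H\"older's inequality, weighted geometric means of $A_\infty$ weights belong to $A_\infty$. Let $M$ be the Hardy--Littlewood maximal operator and $M_rf=(M|f|^r)^{1/r}$. We use the weighted Fefferman--Stein inequality \cite{AJ}: if $0<p<\infty$ and $0<r<\min(p/\tau_w,q)$, then
\begin{equation}\label{FS}
\norm{\{M_rf_k\}}{L^p(w)(\ell^q)}\lesssim\norm{\{f_k\}}{L^p(w)(\ell^q)}.
\end{equation}
The quasi-norm of $\dot F^s_{p,q}(w)$ is $\|\{2^{ks}\Delta_kf\}\|_{L^p(w)(\ell^q)}$. One has $H^p(w)\simeq\dot F^0_{p,2}(w)$ for $0<p<\infty$ and $w\in A_\infty$; see Bui~\cite{Bui}.

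\subsection{Peetre maximal functions}
For $k\in\Z$ and $A\ge0$ set
\[
F^*_{k,A}(x)=\sup_y\frac{|F(y)|}{(1+2^k|x-y|)^A}.
\]
This function is nonincreasing in $k$ and in $A$, and
\begin{equation}\label{peetre0}
(FG)^*_{k,A+B}\le F^*_{k,A}\,G^*_{k,B},\qquad F^*_{k,A}(y)\le(1+2^k|x-y|)^AF^*_{k,A}(x).
\end{equation}
The following facts go back to Peetre~\cite{Pe}; compare Yamazaki~\cite{Ya} and \cite[Lemma A.1]{NT}.

\begin{lemma}\label{lem:peetre}
Let $F$ be bounded, with spectrum in $\{|\xi|\le D2^k\}$. If $0<r\le1$, then
\begin{equation}\label{peetre1}
F^*_{k,A}(x)^r\lesssim\int\frac{2^{kd}|F(z)|^r}{(1+2^k|x-z|)^{Ar}}\,dz .
\end{equation}
In particular, $F^*_{k,A}\lesssim M_rF$ if $A>d/r$. Moreover, for all $r>0$ and $\alpha>d/r$,
\begin{equation}\label{peetre2}
|K_{(k)}*F|\lesssim\norm{K}{r,\alpha}M_rF .
\end{equation}
The constants do not depend on $F$, $K$ or $k$.
\end{lemma}

\begin{proof}
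Write $F=\phi_{(k)}*F$ with a fixed $\phi\in\mathcal S$. Then
\[
F^*_{k,A}(x)\lesssim\int\frac{2^{kd}|F(z)|}{(1+2^k|x-z|)^{A}}\,dz\le F^*_{k,A}(x)^{1-r}\int\frac{2^{kd}|F(z)|^r}{(1+2^k|x-z|)^{Ar}}\,dz ,
\]
which gives \eqref{peetre1}. For $r\le1$, the middle integral with $A=\alpha$ is therefore $O(M_rF(x))$, and \eqref{peetre2} follows. For $r>1$, \eqref{peetre2} follows from H\"older's inequality.
\end{proof}

\subsection{Nikol'skij representations}
We first recall the representation used by Naibo--Thomson, in the case of finite sums.

\begin{theorem}[{\cite[Theorem 3.2]{NT}}]\label{thm:NT}
Let $w\in A_\infty$, $0<p<\infty$, $0<q\le\infty$ and $s>\tau_{p,q}(w)$. If $U_j$ has spectrum in $\{|\xi|\le D2^j\}$, then
\[
\Big\|\sum_jU_j\Big\|_{\dot F^s_{p,q}(w)}\lesssim\norm{\{2^{js}U_j\}}{L^p(w)(\ell^q)}.
\]
\end{theorem}

Our main tool concerns arrays $\{F_{\theta k}\}$. We call $\theta$ the row and $k$ the column. The proof is given in Appendix~\ref{sec:app}.

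\begin{theorem}\label{thm:nik}
Given $w\in A_\infty$, $0<p<\infty$ and $A>0$, there are $A'$ and $C$ with the following property. Let $\{F_{\theta k}\}$ be a finite array of $k$-annular functions, with at most $N$ nonzero entries in each column, $N\ge2$. Let $\kappa(\theta)$ be integers such that $F_{\theta k}=0$ for $k>\kappa(\theta)$. Then there is a function $R\ge0$ such that, for every $\theta$,
\[
\Big(\sum_kF_{\theta k}\Big)^*_{\kappa(\theta),A'}\le C\sqrt{\log N}\,\Big(\sum_k\big[(F_{\theta k})^*_{k,A}\big]^2\Big)^{1/2}+R ,
\]
and
\[
\norm{R}{L^p(w)}\le C\Big\|\Big(\sum_k\sup_\theta\big[(F_{\theta k})^*_{k,A}\big]^2\Big)^{1/2}\Big\|_{L^p(w)} .
\]
\end{theorem}

The factor $\sqrt{\log N}$ multiplies only the square function of the row $\theta$ itself, and it is absent from the bound for $R$. For a single row, Lemma~\ref{lem:peetre} and \eqref{FS} turn the theorem into the familiar inequality
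\begin{equation}\label{LP}
\Big\|\sum_kF_k\Big\|_{L^p(w)}\lesssim\norm{\{F_k\}}{L^p(w)(\ell^2)}\qquad\text{for $k$-annular }F_k .
\end{equation}

\subsection{Decomposition of the operators}\label{sec:decomp}
We follow \cite{CM} and \cite{NT}. Let $\sigma\in\mathfrak M_n(\omega)$ and insert $f_u=\sum_{k_u}\Delta_{k_u}f_u$ in $T_\sigma$. The resulting series converges uniformly. By Fatou's lemma, it suffices to estimate its partial sums over finite sets of $k=(k_1,\dots,k_n)$, with bounds independent of the set.

Take a smooth $\widetilde\chi$ that equals $1$ on $\{1/2\le|\xi|\le2\}$ and is supported in $\{1/4\le|\xi|\le4\}$. On $[-5,5]^{nd}$ we have the Fourier series
\[
\sigma(2^{k_1}\xi_1,\dots,2^{k_n}\xi_n)\prod_u\widetilde\chi(\xi_u)=\sum_{z\in\frac1{10}\Z^{nd}}c(k,z)\,e^{2\pi iz\cdot\xi}.
\]
Put $\widetilde\omega(t)=\omega(\max(1,t-4))$, which satisfies $(D_n)$ whenever $\omega$ does. By \eqref{class}, for every $B>0$,
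\[
|c(k,z)|\le C_B(1+|z|)^{-B}\,\widetilde\omega(1+\max_uk_u-\min_uk_u).
\]
Split the sum according to the order of $k_1,\dots,k_n$, assigning each tie to one ordering. Up to a permutation of the functions, each of the $n!$ parts has the form
\begin{equation}\label{model}
\sum_z(1+|z|)^{-B}\sum_jF^n_j\,Y_j,\qquad Y_j=\sum_{k_1\le\dots\le k_{n-1}\le j}a_z(k_1,\dots,k_{n-1},j)\,F^1_{k_1}\cdots F^{n-1}_{k_{n-1}} .
\end{equation}
Here $F^u_k=\Delta_kf_u(\cdot+2^{-k}z_u)$, and $a_z$ is finitely supported with $|a_z|\le C_B\,\widetilde\omega(1+j-k_1)$. For $A$ large, \eqref{peetre0}, Lemma~\ref{lem:peetre} and \eqref{FS} give
\begin{equation}\label{shift}
\norm{\{2^{ks}(F^u_k)^*_{k,A}\}}{L^{p_u}(w_u)(\ell^q)}\lesssim(1+|z|)^A\norm{f_u}{\dot F^s_{p_u,q}(w_u)} .
\end{equation}
As $B$ is arbitrary, the sum in $z$ is harmless. It is enough to bound $\sum_jF_j^nY_j$ in terms of the left-hand sides of \eqref{shift}.

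\section{Proofs of Theorems \ref{thm:main}(a), \ref{thm:max}(a) and \ref{thm:leibniz}}\label{sec:proofs}

Set $N_{-1}=1$ and, for $i\ge0$,
\[
N_i=2^{2^i},\qquad I_i=[N_{i-1},N_i)\cap\Z,\qquad\omega_i=\omega(N_{i-1}).
\]
Since $\sum_{l\in I_i}1/l\simeq2^i$ and $\omega$ is nonincreasing,
\begin{equation}\label{condense}
[\omega]^2\simeq\sum_{i\ge0}2^i\omega_i^2 .
\end{equation}
In particular, for every $m\ge1$, condition $(D_{m+1})$ implies $\omega_i\lesssim2^{-mi/2}$.

\begin{proposition}\label{prop:linear}
Let $w\in A_\infty$ and $0<p<\infty$. Let $\{F_{\theta k}\}$ be a finite array of $k$-annular functions with $|F_{\theta k}|\le a_{\theta k}\,g_k$, where $a_{\theta k}\ge0$ are constants. Suppose that, for each $k$ and $l$, the $l$-th largest of the numbers $\{a_{\theta k}\}_\theta$ is at most $\omega(l)$. Then
\[
\Big\|\sup_\theta\Big|\sum_kF_{\theta k}\Big|\Big\|_{L^p(w)}\lesssim[\omega]\,\norm{\{g_k\}}{L^p(w)(\ell^2)} .
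\]
\end{proposition}

\begin{proof}
Fix $r<\min(1,p/\tau_w)$ and $A>d/r$. Put $h_k=M_rg_k$ and $G=(\sum_kh_k^2)^{1/2}$. By Lemma~\ref{lem:peetre}, $(F_{\theta k})^*_{k,A}\lesssim a_{\theta k}h_k$.

In each column, rank the rows in order of decreasing $a_{\theta k}$. Let $\Lambda_{\theta i}$ be the set of columns in which the rank of $\theta$ belongs to $I_i$. For fixed $i$, the array $\{F_{\theta k}\one_{\Lambda_{\theta i}}(k)\}$ has at most $N_i$ nonzero entries in each column. Theorem~\ref{thm:nik} gives
\[
\Big|\sum_{k\in\Lambda_{\theta i}}F_{\theta k}\Big|\le C2^{i/2}\omega_i\Big(\sum_{k\in\Lambda_{\theta i}}h_k^2\Big)^{1/2}+R_i,\qquad\norm{R_i}{L^p(w)}\lesssim\omega_i\norm{G}{L^p(w)}.
\]
For fixed $\theta$ the sets $\Lambda_{\theta i}$ partition the columns. By the Cauchy--Schwarz inequality and \eqref{condense},
\[
\sup_\theta\Big|\sum_kF_{\theta k}\Big|\le C[\omega]\,G+\sum_iR_i .
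\]
Since $\omega_i\lesssim2^{-i/2}[\omega]$, the conclusion follows from \eqref{FS}.
\end{proof}

Taking $\omega=\one_{[1,N]}$ recovers the factor $\sqrt{\log(N+1)}$ found in \cite{GHS} for the maximum of $N$ multipliers.

\begin{proof}[Proof of Theorem~\ref{thm:max}(a)]
For $l\in\Z$ and $1\le\tau\le2$ let $K^{l,\tau}=\mathcal F^{-1}[\mu_l(\tau\,\cdot)]$. Put $\widetilde\Delta_k=\sum_{|e|\le2}\Delta_{k+e}$. If $t=2^{-j}\tau$, then
\[
\mathcal F^{-1}[\mu(t\,\cdot)\widehat f\,]=\sum_kK^{k-j,\tau}_{(k)}*\widetilde\Delta_kf ,
\]
and the $k$-th term is $k$-annular. By Fatou's lemma we may restrict $k$ and $j$ to finite sets. By continuity we may assume that $\tau\in[1,2)$ is a dyadic rational.

The kernels $K^{l,1}$ have spectra in a fixed ball, so $\|\nabla K^{l,1}\|_{r,\alpha}\lesssim\|K^{l,1}\|_{r,\alpha}$. Since $K^{l,\tau}=\tau^{-d}K^{l,1}(\cdot/\tau)$, it follows that
\[
\|K^{l,\tau}\|_{r,\alpha}+\|\partial_\tau K^{l,\tau}\|_{r,\alpha-1}\lesssim\|K^{l,1}\|_{r,\alpha}.
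\]
Choose $0<\varepsilon<1$ with $\alpha-\varepsilon>d/r$. By H\"older's inequality,
\begin{equation}\label{holdertau}
\|K^{l,\tau}-K^{l,\tau'}\|_{r,\alpha-\varepsilon}\lesssim|\tau-\tau'|^\varepsilon\,\|K^{l,1}\|_{r,\alpha}.
\end{equation}

We now use a standard chaining argument. Let $\tau_\nu$ be $\tau$ rounded down to a multiple of $2^{-\nu}$, and write
\[
K^{l,\tau}=K^{l,1}+\sum_{\nu\ge1}\big(K^{l,\tau_\nu}-K^{l,\tau_{\nu-1}}\big).
\]
The $\nu$-th term, with $\nu=0$ standing for the first one, produces an array with rows $\theta=(j,\tau_\nu)$. There are at most $2^\nu$ values of $\tau_\nu$. By \eqref{peetre2} and \eqref{holdertau}, Proposition~\ref{prop:linear} applies to this array with $g_k=M_r\widetilde\Delta_kf$ and with the majorant $C2^{-\nu\varepsilon}\omega_\mu(\lceil l/2^\nu\rceil)$. We have
\[
\sum_{l\ge1}\frac{\omega_\mu(\lceil l/2^\nu\rceil)^2}{l}\lesssim(\nu+1)[\omega_\mu]^2 .
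\]
Since $r<\min(p/\tau_w,2)$, \eqref{FS} gives $\|\{g_k\}\|_{L^p(w)(\ell^2)}\lesssim\|f\|_{H^p(w)}$. Hence the $\nu$-th term contributes at most $C2^{-\nu\varepsilon}\sqrt{\nu+1}\,[\omega_\mu]\|f\|_{H^p(w)}$, and we can sum in $\nu$.
\end{proof}

The next proposition estimates the low-frequency factor in \eqref{model}. Let $F^u_k$ be bounded functions with spectrum in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$. Fix $A>0$ and put
\[
h^u_k=(F^u_k)^*_{k,A},\qquad G^u=\Big(\sum_k(h^u_k)^2\Big)^{1/2},\qquad\Pi_u=\prod_{v\le u}\norm{G^v}{L^{p_v}(w_v)}.
\]
We denote by $\|\cdot\|_{(u)}$ the quasi-norm of $L^{P}(W)$, where $1/P=\sum_{v\le u}1/p_v$ and $W=\prod_{v\le u}w_v^{P/p_v}$. H\"older's inequality reads $\|FG\|_{(u)}\le\|F\|_{(u-1)}\|G\|_{L^{p_u}(w_u)}$.

\begin{proposition}\label{prop:multi}
Let $m\ge1$ and let $\omega$ satisfy $(D_{m+1})$. If $a$ is finitely supported and $|a(k_1,\dots,k_m,j)|\le\omega(1+j-k_1)$, then
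\[
\Big\|\sup_j\Big|\sum_{k_1\le\dots\le k_m\le j}a(k_1,\dots,k_m,j)\,F^1_{k_1}\cdots F^m_{k_m}\Big|\Big\|_{(m)}\lesssim\Pi_m .
\]
\end{proposition}

\begin{proof}
Set
\[
S^u_{j,i}=\Big(\sum_{k:\,1+j-k\in I_i}(h^u_k)^2\Big)^{1/2},\qquad\text{so that}\qquad\sum_i(S^u_{j,i})^2\le(G^u)^2 .
\]
Fix $\mathbf i=(i_1,\dots,i_m)$ with $i_1\ge\dots\ge i_m\ge0$. Consider finitely supported coefficients $b$, with $|b|\le1$, that vanish unless $k_1\le\dots\le k_m\le j$ and $1+j-k_v\in I_{i_v}$ for all $v$. For $0\le u\le m$ and $\theta=(k_{u+1},\dots,k_m,j)$, let $\kappa(\theta)$ be the first entry of $\theta$, and define
\[
Y_u[b](\theta)=\sum_{k_1,\dots,k_u}b(k_1,\dots,k_u,\theta)\,F^1_{k_1}\cdots F^u_{k_u}.
\]
In particular $Y_0[b]=b$.

We claim that for $1\le u\le m$ there are $A_u$ and $C$, independent of $\mathbf i$ and $b$, and a function $R_u=R_u[b]$, such that for all $\theta$
\begin{equation}\label{claim}
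\big(Y_u[b](\theta)\big)^*_{\kappa(\theta),A_u}\le C\prod_{v\le u}2^{i_v/2}S^v_{j,i_v}+R_u,\qquad\norm{R_u}{(u)}\le C2^{(u-1)i_1/2}\,\Pi_u .
\end{equation}
Let $B_u[b]$ be the supremum over $\theta$ of the left-hand side of the first inequality. Then \eqref{claim} implies
\begin{equation}\label{crude}
\norm{B_u[b]}{(u)}\lesssim2^{ui_1/2}\,\Pi_u .
\end{equation}
With $A_0=0$ we also have $B_0[b]\le1$.

For $u=1$, apply Theorem~\ref{thm:nik} to $F_{\theta k}=b(k,\theta)F^1_k$. If $F_{\theta k}\ne0$, every entry of $\theta$ lies in $[k,k+N_{i_1})$. So we may take $N=N_{i_1}^m$, and \eqref{claim} follows.

Let $u\ge2$ and assume the claim for smaller indices. Fix $\ell_0$ with $2^{\ell_0}\ge8m$. Write $b=b'+\sum_{0\le\ell<\ell_0}b^\ell$, where $b'$ is the restriction of $b$ to $k_{u-1}\le k_u-\ell_0$ and $b^\ell$ is its restriction to $k_{u-1}=k_u-\ell$. We have
\[
Y_u[b^\ell](\theta)=\sum_{k\le\kappa(\theta)}F^u_k\,F^{u-1}_{k-\ell}\;Y_{u-2}[b^\ell](k-\ell,k,\theta).
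\]
By \eqref{peetre0} and the Cauchy--Schwarz inequality,
\[
\big(Y_u[b^\ell](\theta)\big)^*_{\kappa(\theta),2A+A_{u-2}}\le G^uG^{u-1}B_{u-2}[b^\ell].
\]
By \eqref{crude}, this term can be included in $R_u$.

Next, $Y_u[b'](\theta)=\sum_kF_{\theta k}$ with $F_{\theta k}=F^u_k\,Y_{u-1}[b'](k,\theta)$. The second factor has spectrum in $\{|\xi|\le2^{k-2}\}$, so $F_{\theta k}$ is $k$-annular. It vanishes unless $k\le\kappa(\theta)$ and $1+j-k\in I_{i_u}$. Hence each column has at most $N_{i_u}^m$ nonzero entries. By \eqref{peetre0} and the induction hypothesis,
\[
(F_{\theta k})^*_{k,A+A_{u-1}}\le h^u_k\,\min\Big(C\prod_{v<u}2^{i_v/2}S^v_{j,i_v}+R_{u-1}[b'],\ B_{u-1}[b']\Big).
\]
Theorem~\ref{thm:nik} now gives, for $A_u$ large enough,
\[
\big(Y_u[b'](\theta)\big)^*_{\kappa(\theta),A_u}\le C\prod_{v\le u}2^{i_v/2}S^v_{j,i_v}+C2^{i_u/2}G^uR_{u-1}[b']+R ,
\]
with $\|R\|_{(u)}\lesssim\|G^uB_{u-1}[b']\|_{(u)}$. Since $i_u\le i_1$, the last two terms have quasi-norm $O(2^{(u-1)i_1/2}\Pi_u)$. This proves \eqref{claim}.

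Finally, write $a=\sum_{\mathbf i}\omega_{i_1}b_{\mathbf i}$ with $b_{\mathbf i}$ as above, and apply \eqref{claim} with $u=m$. The sum in the statement is bounded in modulus by
\[
C\sum_{\mathbf i}\omega_{i_1}\prod_{v=1}^m2^{i_v/2}S^v_{j,i_v}+\sum_{\mathbf i}\omega_{i_1}R_m[b_{\mathbf i}].
\]
We have $\|\omega_{i_1}R_m[b_{\mathbf i}]\|_{(m)}\lesssim2^{-i_1/2}\Pi_m$, and at most $(i_1+1)^{m-1}$ tuples share a given $i_1$. So the second sum has quasi-norm $O(\Pi_m)$.

If $m=1$, the first sum is $O([\omega]G^1)$ by the Cauchy--Schwarz inequality and \eqref{condense}. If $m\ge2$, we use $\omega_i\lesssim2^{-mi/2}$ to bound it by a multiple of
\[
\sum_{i\ge0}\prod_{v=1}^mt^v_i,\qquad t^v_i=\sum_{i'\le i}2^{(i'-i)/2}S^v_{j,i'} .
\]
Young's inequality gives $\|t^v\|_{\ell^2}\lesssim G^v$. Since there are at least two factors, the sum is $O(G^1\cdots G^m)$, uniformly in $j$. H\"older's inequality completes the proof.
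\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Section~\ref{sec:decomp}, it suffices to show that $\|\sum_jF^n_jY_j\|_{L^p(w)}\lesssim\Pi_n$ for the sums in \eqref{model}. Fix $\ell_0$ with $2^{\ell_0}\ge8n$.

Let $Y_j'$ be the part of $Y_j$ where $k_{n-1}\le j-\ell_0$. Then $F^n_jY_j'$ is $j$-annular. By \eqref{LP} and Proposition~\ref{prop:multi} with $m=n-1$,
\[
\Big\|\sum_jF^n_jY_j'\Big\|_{L^p(w)}\lesssim\Big\|G^n\sup_j|Y_j'|\Big\|_{L^p(w)}\lesssim\Pi_n .
\]

For $0\le\ell<\ell_0$, the part of $Y_j$ where $k_{n-1}=j-\ell$ has the form $F^{n-1}_{j-\ell}Y^\ell_j$. Its contribution is at most $G^nG^{n-1}\sup_j|Y^\ell_j|$ pointwise. If $n=2$, the $Y^\ell_j$ are bounded constants. If $n\ge3$, Proposition~\ref{prop:multi} applies to $Y_j^\ell$ with $m=n-2$, because $(D_n)$ implies $(D_{n-1})$. In both cases H\"older's inequality gives the bound $\Pi_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leibniz}]
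The function $F^n_jY_j$ in \eqref{model} has spectrum in $\{|\xi|\le n2^{j+1}\}$. By Theorem~\ref{thm:NT} and H\"older's inequality,
\[
\Big\|\sum_jF^n_jY_j\Big\|_{\dot F^s_{p,q}(w)}\lesssim\norm{\{2^{js}F^n_j\}}{L^{p_n}(w_n)(\ell^q)}\Big\|\sup_j|Y_j|\Big\|_{(n-1)} .
\]
Apply Proposition~\ref{prop:multi} and \eqref{shift}, and sum over $z$ and over the orderings.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}(b) and \ref{thm:max}(b)}\label{sec:examples}

We write $e_k(y)=e^{2\pi i2^ky}$ for $y\in\T=\R/\Z$.

\subsection{The symbols}
Set $L_i=2^i$, $s_1=1$ and $s_{i+1}=L_i2^{L_i}s_i$ for $i\ge1$. Then $s_2=8$, $s_{i+1}\ge8s_i$ and $2s_{i+1}\le N_{i+2}$. The blocks $\mathcal B_i=[s_{i+1},2s_{i+1})\cap\Z$ are pairwise disjoint.

List the words in $\{\pm1\}^{L_i}$ as $W_v$, $0\le v<2^{L_i}$. Every $l\in\mathcal B_i$ can be written uniquely as
\[
l=s_{i+1}+(vL_i+\nu)s_i+\rho,\qquad0\le v<2^{L_i},\quad0\le\nu<L_i,\quad0\le\rho<s_i .
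\]
Put $\delta_l=W_v(\nu)$. Thus the block $\mathcal B_i$ lists all the words, with each letter repeated $s_i$ times. Let $\gamma_i=\omega(N_{i+3})$. By monotonicity and \eqref{condense}, the failure of $(D_n)$ means that
\begin{equation}\label{fail}
\sum_iL_i\gamma_i^2=\infty\quad(n=2),\qquad\qquad\sup_i\gamma_iL_i^{(n-1)/2}=\infty\quad(n\ge3).
\end{equation}

Let $\chi$ be smooth, equal to $1$ on $\{7/8\le|\xi|\le9/8\}$ and supported in $\{3/4<|\xi|<3/2\}$. Define
\begin{align*}
\mu(\xi)&=\sum_i\gamma_i\sum_{l\in\mathcal B_i}\delta_l\,\chi(2^l\xi),\\
\sigma(\xi)&=\sum_i\gamma_i\sum_{j\in\Z}\chi(2^{-j}\xi_n)\prod_{u=1}^{n-1}\sum_{l\in\mathcal B_i}\delta_l\,\chi(2^{l-j}\xi_u).
\end{align*}
When the products are expanded, the terms in each sum have disjoint supports. For $l\in\mathcal B_i$ we have $l+2\le N_{i+3}$, so $\gamma_i\le\omega(l+2)$. It follows that $\sigma\in\mathfrak M_n(\omega)$, and that $\mu$ has the properties listed in Theorem~\ref{thm:max}(b).

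\subsection{Adaptive choice of frequencies}
Let $\epsilon_k:\T\to\{\pm1\}$ be constant on the dyadic intervals of length $2^{-k-2}$ and satisfy $\epsilon_k\operatorname{Re}e_k=|\operatorname{Re}e_k|$. Fix $1\le i_0\le i_1$, and let $y\in\T$. Start with $J_{i_1}=2s_{i_1+1}+4$. For $i=i_1,i_1-1,\dots,i_0$, define successively
\[
\mathcal K_i(y)=\{J_i-s_{i+1}-\nu s_i:0\le\nu<L_i\},\qquad J_{i-1}=J_i+vL_is_i .
\]
Here $v=v(i,y)$ is the index of the word formed by the signs $\epsilon_k(y)$, $k\in\mathcal K_i(y)$; that is,
\[
W_v(\nu)=\epsilon_{J_i-s_{i+1}-\nu s_i}(y)\qquad\text{for }0\le\nu<L_i .
\]
Finally, let $j(y)=J_{i_0-1}$.

The windows are nested: $[J_{i-1},J_{i-1}+s_i)\subset[J_i,J_i+s_{i+1})$. So $j(y)\in[J_{i-1},J_{i-1}+s_i)$ for each $i$. From the definition of $\delta_l$ we obtain
\begin{equation}\label{match}
j(y)-k\in\mathcal B_i\quad\text{and}\quad\delta_{j(y)-k}=\epsilon_k(y)\qquad\text{for }k\in\mathcal K_i(y),\ i_0\le i\le i_1 .
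\end{equation}

All the chosen $k$ satisfy $4\le k\le j(y)-8$. If $k\in\mathcal K_i(y)$ and $k'\in\mathcal K_{i'}(y)$ with $i'>i$, then
\[
k-k'\ge s_{i+2}-2s_{i+1}\ge s_{i+1}.
\]
The set $\mathcal K_i(y)$ is determined by the signs $\epsilon_{k'}(y)$ at these earlier $k'$. Consequently:
\begin{enumerate}[$\bullet$]
\item for $i<i_1$, the set $E_{ik}=\{y:k\in\mathcal K_i(y)\}$ is a union of dyadic intervals of length $2^{s_{i+1}-k-2}$, while $E_{i_1k}$ is empty or all of $\T$;
\item the set $E_j=\{y:j(y)=j\}$ is a union of dyadic intervals of length $2^{6-j}$.
\end{enumerate}
Note also that $\sum_k\one_{E_{ik}}=L_i$, and that for fixed $k$ the sets $E_{ik}$ are disjoint.

\subsection{The test functions}
Let $\Phi_k$ be the Fej\'er kernel of degree $2^{k-4}-1$. Fix $\Theta\in\mathcal S$ with spectrum in the unit ball and $|\Theta|\ge1$ on $[0,1]^d$. For a finite sequence $h=\{h_k\}_{k\ge4}$ of functions on $\T$ with $\sum_k|h_k|^2\le1$, put
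\[
f_h(x)=\Theta(x)\sum_k(\Phi_k*h_k)(x_1)\,e_k(x_1).
\]
The $k$-th term has spectrum in $\{7/8\le2^{-k}|\xi|\le9/8\}$. So $f_h\in\Sz$, and the multiplier $\chi(2^{-k}\cdot)$ picks out exactly this term.

By the Fefferman--Stein inequality on $\T$, the function $V=(\sum_k|\Phi_k*h_k|^2)^{1/2}$ is bounded in every $L^t(\T)$, $t<\infty$, uniformly in $h$. By \eqref{peetre2}, \eqref{FS} and the decay of $\Theta$,
\begin{equation}\label{testnorm}
\norm{f_h}{H^p}\lesssim\norm{\Theta(x)V(x_1)}{L^p}\le C_p\qquad\text{for all }0<p<\infty .
\end{equation}

Define
\[
Z_j=\sum_i\gamma_i\Big(\sum_{k:\,j-k\in\mathcal B_i}\delta_{j-k}\,(\Phi_k*h_k)\,e_k\Big)^{n-1}.
\]

\begin{lemma}\label{lem:large}
Suppose that $(D_n)$ fails. For every $\lambda>0$ there are $i_0$, $i_1$ and $h$ such that $|Z_{j(y)}(y)|\ge\lambda$ on a subset of $\T$ of measure at least $1/4$.
\end{lemma}

\begin{proof}
We use the following observation twice: a function with values in $[0,\Gamma]$ and mean $2\Gamma/\pi$ is at least $\Gamma/4$ on a set of measure at least $1/2$.

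Let $n\ge3$ and take $i_0=i_1=i$. Then $\mathcal K_i$ does not depend on $y$. Let $h_k=L_i^{-1/2}$ for $k\in\mathcal K_i$ and $h_k=0$ otherwise. By \eqref{match},
\[
|Z_{j(y)}(y)|\ge\gamma_i\Big(L_i^{-1/2}\sum_{k\in\mathcal K_i}|\operatorname{Re}e_k(y)|\Big)^{n-1}.
\]
This is at least $\gamma_i(L_i^{1/2}/4)^{n-1}$ on a set of measure at least $1/2$, and \eqref{fail} gives the conclusion.

Let $n=2$ and take $i_0=1$. By \eqref{fail}, $\Gamma=(\sum_{i\le i_1}L_i\gamma_i^2)^{1/2}$ can be made arbitrarily large. Put
\[
\beta_i=\gamma_i/\Gamma,\qquad h_k=\sum_{i\le i_1}\beta_i\one_{E_{ik}} .
\]
Then $\sum_kh_k^2=\sum_iL_i\beta_i^2=1$. Let $Z^0(y)$ be the value that $Z_{j(y)}(y)$ takes when each $\Phi_k*h_k$ is replaced by $h_k$. By \eqref{match},
\[
\operatorname{Re}Z^0=\sum_{i\le i_1}\gamma_i\beta_i\sum_k\one_{E_{ik}}|\operatorname{Re}e_k| .
\]
This function takes values in $[0,\Gamma]$. Its mean is $2\Gamma/\pi$, because each $E_{ik}$ consists of whole periods of $e_k$. So $|Z^0|\ge\Gamma/4$ on a set of measure at least $1/2$.

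It remains to control the error. If $E$ is a union of dyadic intervals of length $\ell$, then for $|t|\le1/2$
\[
\|\one_E(\cdot-t)-\one_E\|_{L^1}\le2|E|\min(1,|t|/\ell)\le2|E|\,(|t|/\ell)^{1/2}.
\]
Also $\int_{-1/2}^{1/2}\Phi_k(t)|t|^{1/2}\,dt\lesssim2^{-k/2}$. Hence
\[
\|\Phi_k*\one_{E_{ik}}-\one_{E_{ik}}\|_{L^1}\lesssim2^{-s_{i+1}/2}|E_{ik}| .
\]
Since $\beta_i\le1$ and $\sum_k|E_{ik}|=L_i$, we conclude that
\[
\int_\T|Z_{j(y)}(y)-Z^0(y)|\,dy\lesssim\omega(1)\sum_iL_i2^{-s_{i+1}/2}\lesssim\omega(1).
\]
For large $\Gamma$, Chebyshev's inequality gives $|Z_{j(y)}(y)|\ge\Gamma/8$ on a set of measure at least $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}(b)]
With $n=2$ in the definition of $Z_j$, we have
\[
\mathcal F^{-1}[\mu(2^{-j}\cdot)\widehat{f_h}\,](x)=\Theta(x)Z_j(x_1).
\]
By Lemma~\ref{lem:large}, the supremum over $j$ of the modulus of this function is at least $\lambda$ on a subset of $[0,1]^d$ of measure at least $1/4$. Since $\lambda$ is arbitrary, \eqref{testnorm} finishes the proof.
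\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $h$ from Lemma~\ref{lem:large}. For signs $\eta_j=\pm1$, let $h'=\{\eta_j\one_{E_j}\}_j$. The sets $E_j$ are disjoint, so \eqref{testnorm} applies to $f_{h'}$. We have
\[
T_\sigma(f_h,\dots,f_h,f_{h'})(x)=\Theta(x)^n\sum_j\eta_j\,\big[(\Phi_j*\one_{E_j})\,e_j\,Z_j\big](x_1).
\]
Since $E_j$ is a union of intervals of length $2^{6-j}$, there is an absolute constant $c>0$ with $\Phi_j*\one_{E_j}\ge c$ on $E_j$.

Choose the signs independently and uniformly at random. For fixed $x_1$, with probability at least $1/2$, the sum is at least as large in modulus as its term $j=j(x_1)$. By Fubini's theorem, there is a choice of signs for which
\[
|T_\sigma(f_h,\dots,f_h,f_{h'})|\ge c\lambda
\]
on a subset of $[0,1]^d$ of measure at least $1/8$. Since $\lambda$ is arbitrary, the theorem follows from \eqref{testnorm}.
\end{proof}

\appendix
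\section{}\label{sec:app}

We prove Theorem~\ref{thm:nik}. The reduction to martingales and the good-$\lambda$ inequality \eqref{goodlambda} come from Chang--Wilson--Wolff~\cite{CWW} and Wilson~\cite{Wi}. We give the details because we need the conclusion in a pointwise form.

For $a\in\{0,1,2\}^d$, let $\mathcal D^a$ consist of the cubes $2^{-k}(m+[0,3)^d)$ with $k\in\Z$, $m\in\Z^d$ and $m\equiv(-1)^ka\pmod3$. The cubes of generation $k$ in $\mathcal D^a$ tile $\R^d$, and each is the union of $2^d$ cubes of generation $k+1$. The triple $3Q$ of any standard dyadic cube belongs to exactly one $\mathcal D^a$.

Fix one such lattice $\mathcal D$. We call $(X,S)$ an \emph{adapted pair} if
\[
X=\sum_{Q\in\mathcal D}\phi_Q,\qquad S=\Big(\sum_{Q\in\mathcal D}s_Q^2\one_Q\Big)^{1/2},
\]
where the sums are finite, and $\phi_Q$ is a Lipschitz function that vanishes outside $Q$, has integral zero and satisfies $|\nabla\phi_Q|\le s_Q/\ell(Q)$. Here $\ell(Q)$ is the side length of $Q$.

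\begin{lemma}\label{lem:cww}
Let $w\in A_\infty$ and $0<u<\infty$. There are $C,c>0$ such that, for every adapted pair and every $K\ge1$,
\[
\int_{\{|X|>KS\}}|X|^u\,w\le Ce^{-cK^2}\int S^u\,w .
\]
\end{lemma}

\begin{proof}
We may assume that $X$ is real. Let $X_k$ be its conditional expectation on generation $k$, and let $\overline X=\sup_k|X_k|$. Then $X_k=0$ for all sufficiently negative $k$, $|X|\le\overline X$, and $\overline X$ is bounded with compact support.

On a cube $P$ of generation $k$, only the cubes $Q\supseteq P$ contribute to $X_{k+1}-X_k$. Therefore
\[
|X_{k+1}-X_k|\le b_k:=\sqrt d\sum_{Q\supseteq P}s_Q\,\frac{\ell(P)}{\ell(Q)}\qquad\text{on }P .
\]
The function $b_k$ is constant on the cubes of generation $k$. By Young's inequality, $\sum_kb_k^2\le C_0S^2$ with $C_0=4d$.

Let $\lambda>0$ and $\varepsilon\sqrt{C_0}\le1/2$. The set $\{\overline X>\lambda\}$ is the disjoint union of the maximal cubes $P$ on which $|X_k|>\lambda$, where $k$ is the generation of $P$. If such a cube meets $\{S\le\varepsilon\lambda\}$, then $|X_k|\le\lambda+b_{k-1}\le3\lambda/2$ on $P$. By Hoeffding's lemma, for each real $t$,
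\[
\exp\Big(t(X_v-X_k)-\frac{t^2}2\sum_{k\le v'<v}b_{v'}^2\Big),\qquad v\ge k,
\]
is a supermartingale on $P$. Take $t=\pm(2C_0\varepsilon^2\lambda)^{-1}$. At a point of $P$ where $\overline X>2\lambda$ and $S\le\varepsilon\lambda$, one of these two supermartingales reaches $\exp(1/(8C_0\varepsilon^2))$. By the maximal inequality, such points occupy at most a fraction $2\exp(-1/(8C_0\varepsilon^2))$ of $P$.

The $A_\infty$ condition now gives
\begin{equation}\label{goodlambda}
w(\{\overline X>2\lambda,\ S\le\varepsilon\lambda\})\le Ce^{-c/\varepsilon^2}\,w(\{\overline X>\lambda\}).
\end{equation}
After enlarging $C$, this holds for all $\varepsilon>0$. Integrating \eqref{goodlambda} with a small fixed $\varepsilon$ gives $\|\overline X\|_{L^u(w)}\lesssim\|S\|_{L^u(w)}$. Using it again with $\varepsilon=4/K$, we get
\[
\int_{\{\overline X>KS\}}\overline X^uw\le\sum_{\lambda\in2^{\Z}}(4\lambda)^u\,w(\{2\lambda<\overline X\le4\lambda,\ S\le4\lambda/K\})\le Ce^{-c'K^2}\int\overline X^uw .\qedhere
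\]
\end{proof}

\begin{lemma}\label{lem:rows}
Let $w\in A_\infty$ and $0<p<\infty$. Given finitely many adapted pairs $(X_\theta,S_\theta)$ and $K\ge1$, put
\[
G=\Big(\sum_\theta S_\theta^2\Big)^{1/2},\qquad R=\sup_\theta|X_\theta|\,\one_{\{|X_\theta|>KS_\theta\}}.
\]
Then $\|R\|_{L^p(w)}\le Ce^{-cK^2}\|G\|_{L^p(w)}$, where $C,c>0$ depend only on $d$, $p$ and $w$.
\end{lemma}

\begin{proof}
Fix $u>\max(p,2)$. Define $\delta>0$ by $\delta^u=e^{-cK^2}$, with $c$ from Lemma~\ref{lem:cww}. Given $\lambda>0$, keep only the cubes $Q$ with
\[
\sum_{Q'\supseteq Q}\sum_\theta s_{\theta,Q'}^2\le\lambda^2,
\]
and mark the resulting objects with a tilde. Then $\widetilde G\le\min(G,\lambda)$, and $\widetilde R=R$ on $\{G\le\lambda\}$. Since $\sum_\theta\widetilde S_\theta^u\le\widetilde G^u$, Chebyshev's inequality and Lemma~\ref{lem:cww} give
\[
w(\{R>\delta\lambda\})\le w(\{G>\lambda\})+C\lambda^{-u}\int\min(G,\lambda)^u\,w .
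\]
Multiplying by $\lambda^{p-1}$ and integrating, we obtain $\|R\|_{L^p(w)}\lesssim\delta\|G\|_{L^p(w)}$.
\end{proof}

By exhaustion and Fatou's lemma, Lemma~\ref{lem:rows} also holds for infinite sums that involve only finitely many generations.

\begin{proof}[Proof of Theorem~\ref{thm:nik}]
Choose $\rho\in C_c^\infty(B(0,1/2))$ with $\int\rho=0$ and $\widehat\rho\ne0$ on $\{1/4\le|\xi|\le4\}$. The Laplacian of a nonnegative bump with sufficiently small support will do. Choose $\zeta\in\mathcal S$ with $\widehat\rho\,\widehat\zeta=1$ on this annulus, and set $H_{\theta k}=\zeta_{(k)}*F_{\theta k}$. Then
\[
F_{\theta k}=\sum_{\ell(Q)=2^{-k}}\phi_{\theta,3Q},\qquad\phi_{\theta,3Q}=\rho_{(k)}*(\one_QH_{\theta k}),
\]
where $Q$ runs over the standard dyadic cubes.

The function $\phi_{\theta,3Q}$ is supported in $3Q$ and has integral zero. Since $|H_{\theta k}|\lesssim(F_{\theta k})^*_{k,A}$, \eqref{peetre0} gives
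\[
|\nabla\phi_{\theta,3Q}|\lesssim2^k\sup_Q|H_{\theta k}|\lesssim2^k\inf_{3Q}\,(F_{\theta k})^*_{k,A}.
\]
Put
\[
X_\theta=\sum_kF_{\theta k},\qquad\Sigma_\theta=\Big(\sum_k\big[(F_{\theta k})^*_{k,A}\big]^2\Big)^{1/2},\qquad\Sigma=\Big(\sum_k\sup_\theta\big[(F_{\theta k})^*_{k,A}\big]^2\Big)^{1/2}.
\]
Sorting the cubes $3Q$ among the lattices $\mathcal D^a$, we write $X_\theta$ as a sum of $3^d$ functions $X_\theta^a$. Each belongs to a pair $(X^a_\theta,S^a_\theta)$ as in Lemma~\ref{lem:rows}, with $S^a_\theta\lesssim\Sigma_\theta$. The hypothesis on the columns gives $\sum_\theta\Sigma_\theta^2\le N\Sigma^2$.

Apply Lemma~\ref{lem:rows} in each lattice with $K=C\sqrt{\log N}$, where $C$ is so large that $K\ge1$ and $e^{-cK^2}\le N^{-1/2}$. We obtain a function $R_0$ such that, for all $\theta$,
\[
|X_\theta|\le C\sqrt{\log N}\,\Sigma_\theta+R_0,\qquad\norm{R_0}{L^p(w)}\lesssim\norm{\Sigma}{L^p(w)} .
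\]

To pass to Peetre maximal functions, fix $r<\min(1,p/\tau_w)$ and let $A'=A+(d+1)/r$. The spectrum of $X_\theta$ lies in $\{|\xi|\le2^{\kappa(\theta)+2}\}$. Only columns $k\le\kappa(\theta)$ occur in $\Sigma_\theta$, so \eqref{peetre0} gives
\[
\Sigma_\theta(z)\le(1+2^{\kappa(\theta)}|x-z|)^A\,\Sigma_\theta(x).
\]
Inserting these bounds in \eqref{peetre1}, we find
\[
(X_\theta)^*_{\kappa(\theta),A'}\le C\sqrt{\log N}\,\Sigma_\theta+CM_rR_0 .
\]
Since $M_r$ is bounded on $L^p(w)$, the function $R=CM_rR_0$ has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} K. F. Andersen and R. T. John, \emph{Weighted inequalities for vector-valued maximal functions and singular integrals}, Studia Math. 69 (1980/81), 19--31.

\bibitem{Bui} H.-Q. Bui, \emph{Weighted Besov and Triebel spaces: interpolation by the real method}, Hiroshima Math. J. 12 (1982), 581--605.

\bibitem{CWW} S.-Y. A. Chang, J. M. Wilson and T. H. Wolff, \emph{Some weighted norm inequalities concerning the Schr\"odinger operators}, Comment. Math. Helv. 60 (1985), 217--246.

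\bibitem{CGHS} M. Christ, L. Grafakos, P. Honz\'ik and A. Seeger, \emph{Maximal functions associated with Fourier multipliers of Mikhlin--H\"ormander type}, Math. Z. 249 (2005), 223--240.

\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque 57, 1978.

\bibitem{GHS} L. Grafakos, P. Honz\'ik and A. Seeger, \emph{On maximal functions for Mikhlin--H\"ormander multipliers}, Adv. Math. 204 (2006), 363--378.

\bibitem{GK} L. Grafakos and N. J. Kalton, \emph{The Marcinkiewicz multiplier condition for bilinear operators}, Studia Math. 146 (2001), 115--156.

\bibitem{GT} L. Grafakos and R. H. Torres, \emph{Multilinear Calder\'on--Zygmund theory}, Adv. Math. 165 (2002), 124--164.

\bibitem{KS} C. E. Kenig and E. M. Stein, \emph{Multilinear estimates and fractional integration}, Math. Res. Lett. 6 (1999), 1--15.

\bibitem{Mu} C. Muscalu, \emph{Paraproducts with flag singularities I. A case study}, Rev. Mat. Iberoam. 23 (2007), 705--742.

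\bibitem{NT} V. Naibo and A. Thomson, \emph{Coifman--Meyer multipliers: Leibniz-type rules and applications to scattering of solutions to PDEs}, Trans. Amer. Math. Soc. 372 (2019), 5453--5481.

\bibitem{Pe} J. Peetre, \emph{On spaces of Triebel--Lizorkin type}, Ark. Mat. 13 (1975), 123--130.

\bibitem{Wi} M. Wilson, \emph{Weighted Littlewood--Paley theory and exponential-square integrability}, Lecture Notes in Math. 1924, Springer, 2008.

\bibitem{Ya} M. Yamazaki, \emph{A quasi-homogeneous version of paradifferential operators. I. Boundedness on spaces of Besov type}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 33 (1986), 131--174.

\end{thebibliography}

\end{document}
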